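\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\Pb}{{\sf P}}
\newcommand{\X}{\mathcal{X}_n(e)}
\newcommand{\ee}{\mathrm{e}}

\title{On the sizes of large subgraphs of the binomial random graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of two theorems of Balogh and Zhukovskii on $G(n,p)$ with
constant $p$.

The first says that, for $e(k)=p{k\choose 2}+O(k)$, the largest $k$ such that some
$k$ vertices span exactly $e(k)$ edges is not concentrated on a bounded number of
values, and that for smooth $e$ it fluctuates on the scale $\sqrt{n/\ln n}$. The
second gives, for $k\geq\varepsilon n$, the order of magnitude of the longest
interval of sizes of $k$-vertex induced subgraphs.

Both theorems follow from one greedy deletion algorithm and union bounds. The
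argument also gives the asymptotic distribution of the largest $k$ for smooth $e$.
\end{abstract}

\section{Introduction}

Let $p\in(0,1)$ be a constant, and let $e=e(k)$ be a sequence of non-negative
integers. Write $\X$ for the largest $k$ such that some $k$ vertices of $G(n,p)$
span exactly $e(k)$ edges (and put $\X=0$ if there is no such $k$).

For $e\equiv0$ this is the independence number. Bollob\'as and Erd\H{o}s~\cite{BE}
and Matula~\cite{Matula} showed that asymptotically almost surely (a.a.s.) it takes
one of two consecutive values. Two-point concentration was later proved for induced
subgraphs of small average degree by Fountoulakis, Kang and McDiarmid~\cite{FKM}, and
for $\X$ with smooth $e(k)$ below a small multiple of $k^2$ by Kamaldinov, Skorkin
and Zhukovskii~\cite{KSZ}. A recent general result of this type is due to
Akhmejanova and Kozhevnikov~\cite{AkhKoz}.\\

Balogh and Zhukovskii~\cite{BZ} found that the behaviour is different when $e(k)$ is
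close to the expected number of edges on $k$ vertices.

\begin{theorem}[\cite{BZ}]
Let $p\in(0,1)$ be a constant, and let $e(k)=p{k\choose 2}+f(k)$ be non-negative
integers with $f(k)=O(k)$. Put
$$
P_n(c,C)=\Pb\left(n-C\sqrt{\frac{n}{\ln n}}<\X<n-c\sqrt{\frac{n}{\ln n}}\right).
$$
\begin{enumerate}
\item[(i)] There is $t>0$ such that, whenever $c>t$ and $C>2c+t$,
$$
0<\liminf_{n\to\infty}P_n(c,C)\leq\limsup_{n\to\infty}P_n(c,C)<1.
$$
\item[(ii)] Suppose that $|f(k)-f(k-m_k)|=o(k)$ for every sequence of non-negative
integers $m_k=O(\sqrt{k/\ln k})$. Then, for every $\varepsilon>0$, there are
$0<c_\varepsilon<C_\varepsilon$ such that
$\liminf_{n\to\infty}P_n(c_\varepsilon,C_\varepsilon)>1-\varepsilon$.
\end{enumerate}
\label{th:max}
\end{theorem}

{\it Remark.} The proof below gives more. Part (i) holds for all $c>0$ and $C>c+t$.
Under the hypothesis of (ii), for every constant $a>0$,
\begin{equation}
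\Pb\left(\X\geq n-a\sqrt{\frac{n}{\ln n}}\right)=
\Pb\left(\left|\zeta-\frac{f(n)}{n\sqrt{p(1-p)}}\right|\leq a\right)+o(1),
\label{law}
\end{equation}
where $\zeta$ is normal with mean $0$ and variance $1/2$. In particular, if
$f(k)=o(k)$, then $(n-\X)\sqrt{\ln n/n}$ converges in distribution to $|\zeta|$.\\

A related problem is to describe which sizes (numbers of edges) induced subgraphs
can have. Calkin, Frieze and McKay~\cite{CFM} studied it with no restriction on the
number of vertices. For a given $k$, let $\mu(k)$ be the length of the longest full
interval of sizes of $k$-vertex induced subgraphs of $G(n,p)$, where, as
in~\cite{BZ}, the length is the number of integers in the interval. Alon and
Kostochka~\cite{AK} proved that a.a.s.\ $\mu(k)=\Omega(k^{3/2})$ for $p=1/2$ and
$k\leq10^{-3}n$. More recently, Balister, Powierski, Scott and Tan~\cite{BPST}
obtained a local limit theorem for the size of a random $k$-vertex induced subgraph
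when $k/n$ is bounded away from $0$ and $1$; it describes the sizes within $O(n)$ of
the mean. The second theorem of~\cite{BZ} determines the order of $\mu(k)$ for all
$k\geq\varepsilon n$.

\begin{theorem}[\cite{BZ}]
Let $p,\varepsilon\in(0,1)$ be constants, and put
$h(k)=k\sqrt{\frac{n-k}{n}\ln{n\choose k}}$.
\begin{enumerate}
\item[(i)] There is $q>0$ such that a.a.s.\ $\mu(k)\geq qh(k)$ for all
$\lfloor\varepsilon n\rfloor\leq k\leq n-1$, and $\mu(k)\geq qk^{3/2}$ for all
$1\leq k<\lfloor\varepsilon n\rfloor$.
\item[(ii)] There is $Q>0$ such that a.a.s.\ $\mu(k)<Qh(k)$ for all
$1\leq k\leq n-1$.
\end{enumerate}
\label{th:int}
\end{theorem}

The difficulty in both theorems is to obtain a prescribed number of edges exactly.
In~\cite{BZ}, vertices of the largest degrees are deleted first, and the resulting
error is repaired in two further stages, one based on order statistics of degrees
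and the other on the second moment method. That proof also uses a transfer theorem
for degree sequences, builds the subgraphs for Theorem~\ref{th:int} separately in
three ranges of $k$, and relies on~\cite{AK} for small $k$.

Here we do not let the error grow. If $m$ deleted vertices have to take away $z$
edges more than expected, we ask each of them to take away about $z/m$ more than
expected. We test vertices one at a time and delete a vertex only if the running
total stays within $\sqrt n$ of this linear schedule. The last vertex then has
almost the same task as the others, and we wait for one that completes it exactly.
This gives Claim~\ref{cl:main}, which is the only construction needed for either
theorem.

Keeping some edges unexposed, and finishing with a vertex of prescribed degree
supplied by the de Moivre--Laplace theorem, are ideas already used in~\cite{BZ}. The
union bound for Theorem~\ref{th:int}.(ii) is essentially theirs too. The only
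results we quote in the proofs are the central limit theorem and the standard
estimates in Section~\ref{sec:bin}.

\section{Preliminaries}

\subsection{Binomial random variables}
\label{sec:bin}

Put $\sigma=\sqrt{p(1-p)}$, and let $\xi\sim\mathrm{Bin}(N,p)$. The inequalities of
Hoeffding and Bernstein (see~\cite[Chapter 2]{BLM}) state that, for $u>0$,
\begin{equation}
\Pb\left(|\xi-pN|>\sqrt{Nu}\right)\leq2\ee^{-2u},
\label{hoeffding}
\end{equation}
\begin{equation}
\Pb\left(|\xi-pN|\geq u\right)\leq2\exp\left(-\frac{u^2}{2\sigma^2N+2u/3}\right).
\label{bernstein}
\end{equation}
By the Chernoff bound~\cite[Theorem 2.1]{JLR}, any binomial random variable with mean
$\lambda$ is at most $\lambda/2$ with probability at most $\ee^{-\lambda/8}$.
Finally, by the de Moivre--Laplace theorem~\cite[Chapter VII]{Feller}, as
$N\to\infty$,
\begin{equation}
\Pb(\xi-pN=s)=\frac{1+o(1)}{\sqrt{2\pi\sigma^2N}}
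\exp\left(-\frac{s^2}{2\sigma^2N}\right)
\label{local}
\end{equation}
uniformly over $s\in\mathbb{Z}-pN$ with $|s|\leq N^{3/5}$.

\subsection{Graph notations}

Let $G=G(n,p)$ have vertex set $[n]=\{1,\ldots,n\}$, and assume throughout that $n$
is large. We write $G[S]$ for the subgraph induced on $S$, and $\deg(v,S)$ for the
number of neighbours of $v$ in $S$. For $S,U\subseteq[n]$, put
$$
x(S)=|E(G[S])|-p{|S|\choose 2},\qquad D(U)=x([n])-x([n]\setminus U).
$$
Thus $D(U)$ is the number of edges meeting $U$ minus its expectation. Both $x(S)$
and $D(U)$ are centred binomial variables, with at most $|S|^2/2$ and $n|U|$ trials
respectively.

Call a real number $z$ {\it $m$-admissible} if $z+p{n\choose 2}-p{n-m\choose 2}$ is
an integer. The value of $D$ on an $m$-set is always $m$-admissible.

\subsection{Degrees of sets in random graphs}

The following claim is the core of the paper.

\begin{claim}
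For every $\eta\in(0,1/2]$ there is $\beta>0$ such that, with probability
$1-O(n^{-2})$, the following holds. For every integer $1\leq m\leq\beta n$ and every
$m$-admissible $z$ with
$$
|z|\leq(1-\eta)\sigma m\sqrt{2n\ell},\quad\text{where }
\ell=\ln\frac{n}{\max\{m,\sqrt n\}},
$$
there is an $m$-set $U$ with $D(U)=z$.
\label{cl:main}
\end{claim}

{\it Proof.} Let $b=\lfloor\eta n/4\rfloor\geq\eta n/5$, $B=[4b]$,
$A=[n]\setminus B$ and $N=|A|\geq(1-\eta)n$. By~(\ref{hoeffding}) with $u=2n$, with
probability at least $1-2^{n+1}\ee^{-4n}$ we have $|x(S)|\leq n^{3/2}$ for all
$S\subseteq B$. Condition on any outcome of $G[B]$ with this property. The variables
$\xi_v=\deg(v,A)-pN$, $v\in B$, are still independent centred binomials. For
$U\subset B$ and $v\in W:=B\setminus U$,
\begin{equation}
D(U\cup\{v\})=D(U)+\xi_v+r_U(v),\quad\text{where }r_U(v)=\deg(v,W)-p(|W|-1),
\label{step}
\end{equation}
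and $r_U(v)$ is determined by $G[B]$.

Put $K=15/\eta$. {\it Among any $2b$ vertices of $W$, there is one with
$|r_U(v)|\leq K\sqrt n$.} Indeed, $r_U$ has constant sign on some set $T$ of $b$ of
these vertices, and so
$$
\sum_{v\in T}|r_U(v)|=|x(W)+x(T)-x(W\setminus T)|\leq3n^{3/2}\leq bK\sqrt n.
$$

Now fix $m$ and $z$, and put $y=z/m$ and $\rho=\ee^{-(1-\eta/2)\ell}$. By taking
$\beta$ small, we can make $\ell$ larger than any given constant. If
$|s-y|\leq(K+2)\sqrt n$, then
$$
\frac{s^2}{2\sigma^2N}\leq
\frac{\bigl((1-\eta)\sigma\sqrt{2\ell}+K+2\bigr)^2}{2\sigma^2(1-\eta)}
=(1-\eta)\ell+O(\sqrt\ell).
$$
Hence, for $\beta$ small enough in terms of $\eta$ and $p$, (\ref{local}) gives
\begin{equation}
\Pb(\xi_v=s)\geq\frac{\rho}{\sqrt n}\quad\text{for all }s\in\mathbb{Z}-pN
\text{ with }|s-y|\leq(K+2)\sqrt n,
\label{point}
\end{equation}
and also $b\rho\geq\frac{\eta}{5}\ee^{\eta\ell/2}m\geq2m$. Moreover,
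$b\rho\geq\frac{\eta}{5}n^{1/2+\eta/4}$, since $\ell\leq\frac12\ln n$.\\

The algorithm starts from $U=\varnothing$. In each round, it takes the first
untested vertex $v\in B$ with $|r_U(v)|\leq K\sqrt n$ and tests it by revealing
$\xi_v$. It {\it accepts} $v$, that is, replaces $U$ with $U'=U\cup\{v\}$, if
$$
|U'|<m\ \text{ and }\ \bigl|D(U')-|U'|y\bigr|\leq\sqrt n,
\qquad\text{or}\qquad |U'|=m\ \text{ and }\ D(U')=z.
$$
It succeeds and stops once $|U|=m$, and it fails if this has not happened within $2b$
rounds. At least $2b$ vertices of $B\setminus U$ are untested at all times, so a
suitable $v$ always exists.

Condition on the history before a round. It determines $U$, $D(U)$ and $v$, whereas
$\xi_v$ keeps its original distribution. By~(\ref{step}),
$$
D(U')-|U'|y=\xi_v-s_0,\quad\text{where }s_0=y-r_U(v)-\bigl(D(U)-|U|y\bigr).
$$
The acceptance rule ensures that $|D(U)-|U|y|\leq\sqrt n$, so
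$|s_0-y|\leq(K+1)\sqrt n$.

If $|U|<m-1$, then $v$ is accepted when $|\xi_v-s_0|\leq\sqrt n$. This allows at
least $\sqrt n$ values of $\xi_v$, so by~(\ref{point}) it has probability at least
$\rho$. If $|U|=m-1$, then $v$ is accepted when $\xi_v=s_0$. In this case
$\xi_v-s_0=D(U')-z$ is an integer because $z$ is $m$-admissible. So
$s_0\in\mathbb{Z}-pN$, and by~(\ref{point}) the probability of acceptance is at least
$\rho/\sqrt n$.

If the algorithm fails, then either fewer than $m-1$ vertices are accepted in the
first $b$ rounds, or each of the last $b$ rounds starts with $|U|=m-1$ and accepts
nothing. Since $b\rho\geq2m$, the probability of failure is at most
$$
\Pb(\mathrm{Bin}(b,\rho)<m)+\left(1-\frac{\rho}{\sqrt n}\right)^b\leq
\ee^{-b\rho/8}+\ee^{-b\rho/\sqrt n}\leq2\exp\left(-\frac{\eta}{5}n^{\eta/4}\right).
$$
The union bound over the at most $n^3$ pairs $(m,z)$ completes the proof. $\Box$

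\section{Proof of Theorem~\ref{th:max}}

Put
$$
Y_n=(n-\X)\sqrt{\frac{\ln n}{n}},\qquad Z_n=\frac{x([n])-f(n)}{\sigma n}.
$$
We show that $Y_n$ is close to $|Z_n|$. Deleting a $j$-set $U$ leaves exactly
$e(n-j)$ edges if and only if
$$
D(U)=z_j:=x([n])-f(n-j).
$$
The number $z_j$ is $j$-admissible, since $|E(G)|-e(n-j)$ is an integer.

As $f(k)=O(k)$, there is a constant $\omega\geq0$ such that, for every fixed $a>0$,
\begin{equation}
\left|\frac{z_j}{\sigma n}-Z_n\right|=\frac{|f(n)-f(n-j)|}{\sigma n}\leq\omega+o(1)
\quad\text{uniformly over }0\leq j\leq a\sqrt{\frac{n}{\ln n}}.
\label{omega}
\end{equation}
Under the hypothesis of (ii) we may take $\omega=0$: apply that hypothesis with $m_n$
equal to the value of $j$ that maximises the left-hand side.

In the next two subsections, $a,\gamma>0$ are constants and
$m=\lfloor a\sqrt{n/\ln n}\rfloor$.

\subsection{Upper bounds on $\X$}

The number of sets $U$ with $|U|\leq m$ is at most
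$(\ee n/m)^m=\exp\bigl((a/2+o(1))\sqrt{n\ln n}\bigr)$. By~(\ref{bernstein}) with
$N\leq mn$, each of them has $|D(U)|\geq(a+\gamma/2)\sigma n$ with probability at
most
$$
2\exp\left(-\frac{(a+\gamma/2)^2\sigma^2n^2}{2\sigma^2mn+O(n)}\right)=
\exp\left(-\left(\frac{(a+\gamma/2)^2}{2a}+o(1)\right)\sqrt{n\ln n}\right).
$$
So a.a.s.\ none of them does. If $Y_n\leq a$, then $D(U)=z_j$ for some $j\leq m$ and
some $j$-set $U$. By~(\ref{omega}), we conclude that a.a.s.
\begin{equation}
Y_n\leq a\quad\Longrightarrow\quad|Z_n|\leq a+\omega+\gamma.
\label{upper}
\end{equation}

\subsection{Lower bounds on $\X$}

Apply Claim~\ref{cl:main} with $\eta=\min\{1/2,\gamma/(2a)\}$. Since $m\leq\sqrt n$,
we have $2\ell=\ln n$ and $m\sqrt{2n\ell}=(a+o(1))n$. Thus a.a.s.\ every
$m$-admissible $z$ with $|z|\leq(a-2\gamma/3)\sigma n$ is the value of $D$ on some
$m$-set. This holds for all such $z$ simultaneously, so it may be applied to the
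random number $z_m$. By~(\ref{omega}), we conclude that a.a.s.
\begin{equation}
|Z_n|\leq a-\omega-\gamma\quad\Longrightarrow\quad Y_n\leq a.
\label{lower}
\end{equation}

\subsection{The distribution of $\X$}

Let $\zeta$ be normal with mean $0$ and variance $1/2$, and put
$F_n(u)=\Pb(|\zeta-f(n)/(\sigma n)|\leq u)$. By the central limit theorem,
$x([n])/(\sigma n)$ converges in distribution to $\zeta$. Hence
$\Pb(|Z_n|\leq u)=F_n(u)+o(1)$ uniformly in $u$. Every $F_n$ is $2$-Lipschitz, so
letting $\gamma\to0$ in~(\ref{upper}) and~(\ref{lower}) gives, for every constant
$a>0$,
\begin{equation}
F_n(a-\omega)-o(1)\leq\Pb(Y_n\leq a)\leq F_n(a+\omega)+o(1).
\label{sandwich}
\end{equation}
By the Lipschitz property again, the same bounds hold for $\Pb(Y_n<a)$. Since
$P_n(c,C)=\Pb(c<Y_n<C)$, we get, for constants $0<c<C$,
$$
F_n(C-\omega)-F_n(c+\omega)-o(1)\leq P_n(c,C)\leq F_n(C+\omega)+o(1).
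$$

The shifts $f(n)/(\sigma n)$ are bounded. Therefore $F_n(C+\omega)$ is bounded away
from $1$, and $F_n(C-\omega)-F_n(c+\omega)$ is bounded away from $0$ whenever
$C>c+2\omega$. This proves (i) with $t=2\omega+1$.

In (ii) we have $\omega=0$, so~(\ref{sandwich}) is exactly~(\ref{law}). Also,
$F_n(c)\leq2c$, and $F_n(C)\to1$ as $C\to\infty$ uniformly in $n$. Taking
$c_\varepsilon$ small and $C_\varepsilon$ large proves (ii). $\Box$

\section{Proof of Theorem~\ref{th:int}}

\subsection{Proof of Theorem~\ref{th:int}.(ii)}

Let $S$ be a $k$-set, and apply~(\ref{hoeffding}) with $u=\ln{n\choose k}$. With
probability at least $1-2{n\choose k}^{-2}$,
\begin{align*}
|x(S)|&\leq k\sqrt{u/2}\leq h(k) &&\text{if }k\leq n/2,\\
|x(S)-x([n])|=|D([n]\setminus S)|&\leq\sqrt{n(n-k)u}\leq2h(k) &&\text{if }k>n/2.
\end{align*}
Since $\sum_{k=1}^{n-1}{n\choose k}^{-1}\to0$, a.a.s.\ these bounds hold for all
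$1\leq k\leq n-1$ and all $S$. Then any two sizes of $k$-vertex induced subgraphs
differ by at most $4h(k)$. As $h(k)^2\geq\frac{n-1}{n}\ln n>1$, we get
$\mu(k)\leq4h(k)+1<5h(k)$. $\Box$

\subsection{Proof of Theorem~\ref{th:int}.(i)}

Take $\beta$ from Claim~\ref{cl:main} for $\eta=1/2$, and decrease it so that
$\beta\leq\min\{1/3,1-\varepsilon\}$. For $1\leq m\leq\beta n$ we have
$2\ell\geq\ln(n/m)\geq1$. So the claim provides at least
$\lfloor\sigma m\sqrt{n\ln(n/m)}\rfloor$ consecutive $m$-admissible values of $D$,
and these correspond to consecutive sizes of $(n-m)$-vertex induced subgraphs. Thus,
with probability $1-O(n^{-2})$,
\begin{equation}
\mu(n-m)\geq\frac{\sigma}{2}\,m\sqrt{n\ln(n/m)}\quad\text{for all }1\leq m\leq\beta n.
\label{interval}
\end{equation}

\subsubsection{$(1-\beta)n\leq k\leq n-1$}

Put $m=n-k$. Then $\ln{n\choose k}\leq m\ln(\ee n/m)\leq2m\ln(n/m)$, and so
$h(k)\leq m\sqrt{2n\ln(n/m)}$. By~(\ref{interval}), a.a.s.\
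$\mu(k)\geq\sigma h(k)/3$ for all such $k$.

\subsubsection{$1\leq k<(1-\beta)n$}

First, let $k\geq\ln\ln n$. Put $m=\lfloor\beta k\rfloor$ and $n'=k+m\leq n$, and
apply~(\ref{interval}) to the subgraph induced on $[n']$, which is distributed as
$G(n',p)$. With probability $1-O(k^{-2})$,
\begin{equation}
\mu(k)\geq\frac{\sigma}{2}\,m\sqrt{n'}\geq\frac{\sigma\beta}{4}\,k^{3/2}.
\label{small}
\end{equation}
The failure probabilities sum to $o(1)$, so a.a.s.\ this holds for all such $k$.

Second, let $k<\ln\ln n$ and $0\leq j\leq{k\choose 2}$. Take $\lfloor n/k\rfloor$
disjoint $k$-sets. Independently, each spans exactly $j$ edges with probability at
least $\min\{p,1-p\}^{k^2}=n^{-o(1)}$, so the probability that none does is at most
$\exp(-n^{1-o(1)})$. By the union bound, a.a.s.\
$\mu(k)={k\choose 2}+1\geq k^{3/2}/2$ for all such $k$.

Hence a.a.s.\ the final bound in~(\ref{small}) holds for all $k<(1-\beta)n$, and in
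particular for all $k<\lfloor\varepsilon n\rfloor$. For
$k\geq\lfloor\varepsilon n\rfloor$ we have
$h(k)\leq k\sqrt n\leq\sqrt{2/\varepsilon}\,k^{3/2}$. Together with the previous
case, this proves (i) with $q=\sigma\beta\sqrt{\varepsilon}/6$. $\Box$

\end{document}
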